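\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathsf E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\wb}{\overline}
\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hspace{4 ex} $\Box$ \smallskip}}}

\title{Antisymmetry and Perron--Frobenius Theory\\
for Localized Directed Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the directed polymer of Bakhtin and Khanin, whose potential is a
fixed profile with a high peak at the origin multiplied by a random sign at
each time. We give a short proof of their Perron--Frobenius theorem: the
Feynman--Kac cocycle has a unique positive eigenfunction, which is localized
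and is a forward and pullback attractor. The proof follows the $2\times2$
determinant formed by two solutions. It vanishes on the diagonal, so it can
collect the peak only once per time step, while each solution collects it
separately. The argument needs a weaker assumption than the original one and
gives an explicit exponential rate. We also give a short proof of the
companion theorem on the infinite volume Gibbs measure.
\end{abstract}

\section{Introduction}

This note concerns the two theorems of Bakhtin and Khanin~\cite{BK} on
directed polymers in the random potential
\[
\phi_n(x,\omega)=V(x)\omega_n,\qquad x\in\Z^d,\ n\in\Z.
\]
The profile $V:\Z^d\to\R$ is nonrandom. The sequence $\omega$ is drawn from
$\Omega=\{-1,1\}^\Z$ according to the product measure $\Pp$ of fair signs,
and $\theta$ is the shift, $(\theta\omega)_n=\omega_{n+1}$.

Let $|x|=\max_i|x_i|$ and $|x|_1=\sum_i|x_i|$. We write $x\sim y$ if
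$|x-y|_1\le1$, so that each site is related to $q=2d+1$ sites, including
itself. Intervals $[m,n]$ and $(m,n)$ consist of integers. A {\it path} is a
finite or infinite sequence $\gamma$ in $\Z^d$ with
$\gamma_{k+1}\sim\gamma_k$ for all $k$. The set of paths on $[m,n]$ with
$\gamma_m=x$ and $\gamma_n=y$ is denoted by $\Gamma_{m,n}(x,y)$, and
\[
\Phi_{m,n}(\gamma)=\sum_{k=m+1}^n V(\gamma_k)\omega_k.
\]
The weights $e^{\Phi_{m,n}}$ define two objects, a cocycle of Feynman--Kac
operators and a Gibbs specification. The first theorem of~\cite{BK} gives a
unique attracting eigenfunction for the cocycle, and the second gives a
unique localized Gibbs measure.

The difficulty is that $\Z^d$ is not compact. In~\cite{BK}, the cocycle is
truncated to a box, shown to contract the Hilbert projective metric between
specially chosen random times, and the truncation error is then balanced
against the contraction coefficient. We replace all of this by one
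inequality, valid for every $\omega$ and every time interval. If $v_n$ and
$w_n$ are two solutions, then $v_n(x)w_n(y)-v_n(y)w_n(x)$ evolves like a
system of two particles and vanishes for $x=y$. At most one of two distinct
sites is the origin. So this determinant grows exponentially more slowly
than $\|v_n\|\,\|w_n\|$, and the two solutions become proportional.

The ingredients have a long history. Measuring projective contraction by the
second exterior power is standard for products of random matrices, see
\cite{BL}. The link between determinants and particles that avoid each other
goes back to Karlin and McGregor~\cite{KM}. A related probabilistic idea, that
two independent copies of a localized polymer must meet, underlies the decay
of correlations proved by Giacomin and Toninelli~\cite{GT}. The comparison
path $\gamma^*$ used below is taken from~\cite{BK}. So is the comparison of
this path with excursions from the origin, an argument in the tradition of
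Sinai~\cite{Sinai}; see also~\cite{BdH} for Gibbs measures of localized
polymers. Our proof of uniqueness of the Gibbs measure adapts the classical
principle that uniformly comparable boundary conditions force uniqueness, see
Bricmont, Lebowitz and Pfister~\cite{BLP}. The point that appears to be new
is that in this model the crudest bound on the exterior square already
implies the whole Perron--Frobenius theorem.

No result of these papers is used in the proofs. We rely only on the strong
law of large numbers, Birkhoff's ergodic theorem for $\theta$ and
$\theta^{-1}$, and Prokhorov's theorem.

The two theorems are stated in the rest of this section.
Section~\ref{sec:main} contains the main inequality, and
Section~\ref{sec:cocycle} deduces the Perron--Frobenius theorem from it.
These two sections form a complete proof. The Gibbs measure is treated in
Section~\ref{sec:Gibbs}, with two lemmas deferred to Section~\ref{sec:aux}.

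\subsection{The parabolic model}

Let $\|\cdot\|$ be the supremum norm, and let $L^\infty_+$ be the set of
bounded nonnegative functions on $\Z^d$ other than zero. For $m\le n$, the
Feynman--Kac operator $T^{m,n}=T^{m,n}(\omega)$ on $L^\infty(\Z^d)$ is
\begin{equation}\label{eq:T}
T^{m,n}v(y)=q^{-(n-m)}\sum_{x\in\Z^d}\ \sum_{\gamma\in\Gamma_{m,n}(x,y)}
e^{\Phi_{m,n}(\gamma)}v(x).
\end{equation}
These operators form a cocycle:
\[
T^{m,n}T^{l,m}=T^{l,n},\qquad
T^{m,n}(\theta^k\omega)=T^{m+k,n+k}(\omega).
\]
The normalized maps $\wb T^{m,n}v=T^{m,n}v/\|T^{m,n}v\|$ are continuous on
$L^\infty_+$ and obey the same identities.

A {\it normalized positive eigenfunction} of $T$ is an $L^\infty$-valued
random variable $u^\omega$ such that, almost surely, $u^\omega(x)>0$ for all
$x$, $\|u^\omega\|=1$, and
\[
T^{0,1}(\omega)u^\omega=\kappa(\omega)u^{\theta\omega}
\]
for some scalar $\kappa(\omega)$. It is {\it $\lambda$-localized} if
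$\sup_x u^\omega(x)e^{\lambda|x|}<\infty$ almost surely.

As in~\cite{BK}, our standing assumptions are
\begin{align}
&V(0)=M_0,\qquad |V(x)|\le M_1\quad\text{for }x\ne0,\label{eq:V1}\\
&\lambda_0=\tfrac12(M_0-3M_1)-\ln q>0.\label{eq:V2}
\end{align}
In particular, $|V|\le M_0$ everywhere. The first theorem also requires
\begin{equation}\label{eq:V3}
\delta=\tfrac12(M_0-5M_1)-2\ln q>0.
\end{equation}

\begin{theorem}\label{th:PF}
Under conditions \eqref{eq:V1}--\eqref{eq:V3}, the cocycle $T$ has exactly
one normalized positive eigenfunction $u^\omega$, up to sets of probability
zero. It is $\lambda$-localized for every $\lambda\in(0,\lambda_0)$, and
almost surely
\begin{equation}\label{eq:rec}
\limsup_{n\to-\infty}u^{\theta^n\omega}(0)>0.
\end{equation}
Furthermore, with probability 1, all $v\in L^\infty_+$ satisfy
\begin{align*}
&\limsup_{n\to\infty}\frac1n\ln\bigl\|u^{\theta^n\omega}-\wb T^{0,n}v\bigr\|
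\le-\delta &&\text{\rm(forward attraction),}\\
&\limsup_{n\to\infty}\frac1n\ln\bigl\|u^{\omega}-\wb T^{-n,0}v\bigr\|
\le-\delta &&\text{\rm(pullback attraction).}
\end{align*}
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{BK} assumes $\lambda_1<\lambda_0$, where
$\lambda_1=2M_1+\ln q$. Since $\delta=\lambda_0-\lambda_1+M_1$, that
assumption implies~\eqref{eq:V3}. Thus Theorem~\ref{th:PF} contains that
result, and adds the rate of attraction.
\end{remark}

\subsection{Localized Gibbs distributions}

Let $Z_{m,n}(x,y)=\sum_{\gamma\in\Gamma_{m,n}(x,y)}e^{\Phi_{m,n}(\gamma)}$.
For a fixed $\omega$, a probability measure $\mu$ on paths
$\alpha:\Z\to\Z^d$ is a {\it Gibbs measure} if
\begin{equation}\label{eq:DLR}
\mu\{\alpha_{[m,n]}=\gamma\}
=\frac{e^{\Phi_{m,n}(\gamma)}}{Z_{m,n}(x,y)}\,\mu\{\alpha_m=x,\ \alpha_n=y\}
\end{equation}
for all $m<n$, all $x,y\in\Z^d$ and all $\gamma\in\Gamma_{m,n}(x,y)$. We call
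$\mu$ {\it weakly localized} if for each $\eps>0$ there is $r_\eps$ such
that, for both signs,
\begin{equation}\label{eq:weak}
\liminf_{n\to\pm\infty}\mu\{|\alpha_n|>r_\eps\}<\eps.
\end{equation}
The next statement is Theorem~2 of~\cite{BK}. It does not need~\eqref{eq:V3}.

\begin{theorem}\label{th:Gibbs}
Assume \eqref{eq:V1} and \eqref{eq:V2}. For all $\omega$ in a set $\Omega'$
of probability 1, there is exactly one weakly localized Gibbs measure
$\mu^\omega$. For each $\lambda\in(0,\lambda_0)$ there is a random variable
$c_\lambda$, finite on the orbit of every $\omega\in\Omega'$, such that
\begin{equation}\label{eq:loc}
\mu^\omega\{\alpha_n=x\}<c_\lambda(\theta^n\omega)e^{-2\lambda|x|},
\qquad \omega\in\Omega',\ n\in\Z,\ x\in\Z^d.
\end{equation}
\end{theorem}

\section{Main contraction lemma: the optimal path vs.\ two distinct sites}
\label{sec:main}

Following~\cite{BK}, let $\gamma^*_k=0$ if $\omega_k=1$ and
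$\gamma^*_k=(1,0,\ldots,0)$ if $\omega_k=-1$. This is a path, and it can be
joined from the origin, or left for the origin, in one step at any time. Put
\[
\xi_k=\begin{cases}M_0,&\omega_k=1,\\-M_1,&\omega_k=-1,\end{cases}
\qquad
\zeta_k=\begin{cases}M_0+M_1,&\omega_k=1,\\2M_1,&\omega_k=-1.\end{cases}
\]
Condition~\eqref{eq:V1} gives
\begin{align}
&\omega_kV(\gamma^*_k)\ge\xi_k,\qquad
\omega_kV(x)\ge\xi_k-2M_0\quad\text{for all }x,\label{eq:one}\\
&\omega_k(V(x)+V(y))\le\zeta_k\quad\text{for }x\ne y.\label{eq:two}
\end{align}
Define
\[
S_{m,n}=\sum_{k=m+1}^n(2\xi_k-2\ln q-\zeta_k).
\]
Since $\E\xi_k=\frac12(M_0-M_1)$ and $\E\zeta_k=\frac12(M_0+3M_1)$, the
summands have mean $\delta$. Finally, for $v\in L^\infty_+$ let
\[
h(v)=\frac1{\|v\|}\sup_{x\in\Z^d}v(x)e^{-2M_0|x|_1}.
\]
Note that $h(v)>0$ and $h(v)\ge v(0)/\|v\|$.

\begin{lemma}\label{lm:main}
For every $\omega$, all $m\le n$ and all $v,w\in L^\infty_+$,
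\begin{equation}\label{eq:growth}
\|T^{m,n}v\|\ge h(v)\|v\|\exp\sum_{k=m+1}^n(\xi_k-\ln q),
\end{equation}
\begin{equation}\label{eq:contraction}
\bigl\|\wb T^{m,n}v-\wb T^{m,n}w\bigr\|\le\frac{e^{-S_{m,n}}}{h(v)h(w)}.
\end{equation}
\end{lemma}

\bpf Take a path that starts from $x$ at time $m$, reaches the origin in
$|x|_1$ steps, and follows $\gamma^*$ afterwards. Stop it at time $n$,
whether or not it has reached the origin. By~\eqref{eq:one}, it has
$\Phi_{m,n}\ge\sum_{k=m+1}^n\xi_k-2M_0|x|_1$. Keeping only this path
in~\eqref{eq:T} and taking the supremum over $x$, we get~\eqref{eq:growth}.

For bounded functions $f,g$ on $\Z^d$, define a function on $\Z^d\times\Z^d$
by
\[
(f\wedge g)(x,y)=f(x)g(y)-f(y)g(x).
\]
One step of the cocycle is
$T^{k-1,k}f(x)=e^{\omega_kV(x)}q^{-1}\sum_{x'\sim x}f(x')$, so
\[
(T^{k-1,k}f\wedge T^{k-1,k}g)(x,y)
=e^{\omega_k(V(x)+V(y))}\,\frac1{q^2}\sum_{x'\sim x}\sum_{y'\sim y}
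(f\wedge g)(x',y').
\]
If $x=y$, the left side is zero. If $x\ne y$, the right side is at most
$e^{\zeta_k}\|f\wedge g\|$ in absolute value, by~\eqref{eq:two}. We iterate
this bound and use $\|v\wedge w\|\le\|v\|\,\|w\|$, which holds because
$v,w\ge0$:
\[
\|T^{m,n}v\wedge T^{m,n}w\|\le\|v\|\,\|w\|\exp\sum_{k=m+1}^n\zeta_k.
\]
Dividing by the lower bounds~\eqref{eq:growth} for $v$ and for $w$, we obtain
\[
\bigl\|\wb T^{m,n}v\wedge\wb T^{m,n}w\bigr\|
\le\frac{e^{-S_{m,n}}}{h(v)h(w)}.
\]

It remains to check that $\|f-g\|\le\|f\wedge g\|$ whenever $f,g\ge0$ and
$\|f\|=\|g\|=1$. For all $x,y$,
\[
f(x)g(y)-g(x)\le f(x)g(y)-f(y)g(x)\le\|f\wedge g\|.
\]
The supremum over $y$ gives $f(x)-g(x)\le\|f\wedge g\|$, and the roles of $f$
and $g$ can be exchanged.\epf

\section{Proof of Theorem~\ref{th:PF}}\label{sec:cocycle}

Let $\Omega_0$ be the set of $\omega$ for which the symbol $1$ has frequency
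$1/2$ along both the positive and the negative times. It is shift invariant
and has probability 1. On $\Omega_0$,
\begin{equation}\label{eq:LLN}
S_{0,n}/n\to\delta\quad\text{and}\quad S_{-n,0}/n\to\delta,
\qquad n\to\infty.
\end{equation}

\medskip\noindent{\it Existence.}
Let $u_n^\omega=\wb T^{-n,0}(\omega)\ONE$, where $\ONE$ is the constant
function. Then $u^\omega_{n+1}=\wb T^{-n,0}e^{\omega_{-n}V}$. Since
$h(\ONE)=1$ and $h(e^{\pm V})\ge e^{-2M_0}$,
inequality~\eqref{eq:contraction} gives
\begin{equation}\label{eq:Cauchy}
\|u_{n+1}^\omega-u_n^\omega\|\le e^{2M_0-S_{-n,0}}.
\end{equation}
By~\eqref{eq:LLN} the right side is summable. So on $\Omega_0$ the sequence
$u_n^\omega$ converges in norm to a measurable limit $u^\omega\ge0$ with
$\|u^\omega\|=1$. Letting $n\to\infty$ in
$\wb T^{0,1}(\omega)u_n^\omega=u_{n+1}^{\theta\omega}$, we get
$\wb T^{0,1}(\omega)u^\omega=u^{\theta\omega}$, and hence
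\begin{equation}\label{eq:eigen}
\wb T^{m,n}(\omega)u^{\theta^m\omega}=u^{\theta^n\omega},\qquad m\le n.
\end{equation}

Since $u^\omega\ne0$, there is a site $z$ with $\Pp\{u^\omega(z)>0\}>0$. By
the ergodic theorem, almost surely $u^{\theta^{-n}\omega}(z)>0$ for
arbitrarily large $n$. Any site $x$ can be reached from $z$ in $n$ steps once
$n\ge|x-z|_1$, so \eqref{eq:eigen} shows that $u^\omega(x)>0$ for all $x$.
Thus $u^\omega$ is a normalized positive eigenfunction.

\medskip\noindent{\it Uniqueness.}
Let $w^\omega$ be any normalized positive eigenfunction. For some $\eps>0$,
the event $\{w^\omega(0)>\eps\}$ has positive probability. By the ergodic
theorem, almost surely $w^{\theta^{-n}\omega}(0)>\eps$ for arbitrarily large
$n$. In particular, \eqref{eq:rec} holds automatically. For these $n$,
by~\eqref{eq:contraction},
\[
\|w^\omega-u_n^\omega\|
=\bigl\|\wb T^{-n,0}w^{\theta^{-n}\omega}-\wb T^{-n,0}\ONE\bigr\|
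\le\eps^{-1}e^{-S_{-n,0}}.
\]
The right side tends to zero, so $w^\omega=u^\omega$ almost surely.

\medskip\noindent{\it Attraction.}
Let $\omega\in\Omega_0$ and $v\in L^\infty_+$. By \eqref{eq:contraction},
\eqref{eq:Cauchy} and \eqref{eq:eigen},
\begin{align*}
\bigl\|u^{\theta^n\omega}-\wb T^{0,n}v\bigr\|
&=\bigl\|\wb T^{0,n}u^\omega-\wb T^{0,n}v\bigr\|
\le\frac{e^{-S_{0,n}}}{h(u^\omega)h(v)},\\
\bigl\|u^\omega-\wb T^{-n,0}v\bigr\|
&\le\|u^\omega-u_n^\omega\|+\bigl\|u_n^\omega-\wb T^{-n,0}v\bigr\|
\le\sum_{k\ge n}e^{2M_0-S_{-k,0}}+\frac{e^{-S_{-n,0}}}{h(v)}.
\end{align*}
Both bounds are $e^{-\delta n+o(n)}$ by~\eqref{eq:LLN}.

\medskip\noindent{\it Localization.}
The factor $\kappa(\omega)=\|T^{0,1}(\omega)u^\omega\|$ lies between
$e^{-M_0}/q$ and $e^{M_0}$, and
$\|T^{m,n}u^{\theta^m\omega}\|=\prod_{k=m}^{n-1}\kappa(\theta^k\omega)$. By
the ergodic theorem, almost surely
\[
\lim_{n\to\infty}\frac1n\ln\|T^{-n,0}u^{\theta^{-n}\omega}\|
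=\E\ln\kappa
=\lim_{n\to\infty}\frac1n\ln\|T^{0,n}u^\omega\|.
\]
By~\eqref{eq:growth}, the last limit is at least
$\E\xi_0-\ln q=\lambda_0+M_1$. Now let $|x|=n\ge1$. A path that ends at $x$
at time $0$ avoids the origin at times $-n+1,\ldots,0$. Hence
$T^{-n,0}u^{\theta^{-n}\omega}(x)\le e^{M_1n}$, and by~\eqref{eq:eigen},
\[
\max_{|x|=n}u^\omega(x)\le\frac{e^{M_1n}}{\|T^{-n,0}u^{\theta^{-n}\omega}\|}
\le e^{-\lambda_0n+o(n)}.
\]
So $u^\omega$ is $\lambda$-localized for every $\lambda<\lambda_0$.\epf

\section{Proof of Theorem~\ref{th:Gibbs}}\label{sec:Gibbs}

From now on we assume only \eqref{eq:V1} and \eqref{eq:V2}. The plan is to
show that every weakly localized Gibbs measure dominates a fixed multiple of
one particular measure, and then to subtract that multiple.

For $a<b$ and $\lambda\in(0,\lambda_0)$, let
\[
W_{a,b}=\exp\Bigl(-\sum_{a<k<b}(\xi_k-M_1-\ln q)\Bigr),\qquad
c_\lambda(\omega)=1+\sum_{a<0<b}e^{\lambda(b-a)}W_{a,b}.
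\]
The summands in the exponent have mean $\lambda_0$. So on the set $\Omega_0$
of Section~\ref{sec:cocycle}, $W_{a,b}\to0$ as $b\to\infty$ with $a$ fixed,
and as $a\to-\infty$ with $b$ fixed. The double series defining $c_\lambda$
is, up to the factor coming from $k=0$, the product of a series over $a$ and
a series over $b$. Their terms are $e^{(\lambda-\lambda_0)|a|+o(|a|)}$ and
$e^{(\lambda-\lambda_0)b+o(b)}$. Hence $c_\lambda<\infty$ on $\Omega_0$.

We call a measure {\it recurrent} if almost every path visits the origin at
arbitrarily large positive times and at arbitrarily large negative times. The
{\it bridge} $\nu_{m,n}$ is the law of the path that stays at the origin
outside $(m,n)$ and equals $\gamma\in\Gamma_{m,n}(0,0)$ on $[m,n]$ with
probability $e^{\Phi_{m,n}(\gamma)}/Z_{m,n}(0,0)$. It
satisfies~\eqref{eq:DLR} on all subintervals of $[m,n]$.

The next two lemmas are proved in Section~\ref{sec:aux}.

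\begin{lemma}\label{lm:recurrent}
For $\omega\in\Omega_0$, every weakly localized Gibbs measure is recurrent.
\end{lemma}

\begin{lemma}\label{lm:bounds}
Let $\omega\in\Omega_0$ and $\lambda\in(0,\lambda_0)$.
\begin{enumerate}
\item If $\mu$ is a recurrent Gibbs measure or a bridge, then for all
integers $s$ and $r\ge0$,
\begin{equation}\label{eq:tail}
\mu\{|\alpha_s|\ge r\}<c_\lambda(\theta^s\omega)e^{-2\lambda r}.
\end{equation}
\item If $\mu$ is a recurrent Gibbs measure, $s<t$ and
$\omega_s=\omega_t=1$, then
\begin{equation}\label{eq:pin}
\mu\{\alpha_s=\alpha_t=0\}\ge
\frac1{c_\lambda(\theta^s\omega)\,c_\lambda(\theta^t\omega)}.
\end{equation}
\end{enumerate}
\end{lemma}

Fix one $\lambda\in(0,\lambda_0)$, and choose $K$ with
$\Pp\{\omega_0=1,\ c_\lambda\le K\}>0$. Let $\Omega'$ consist of those
$\omega\in\Omega_0$ for which the set
\[
G=\{s\in\Z:\ \omega_s=1,\ c_\lambda(\theta^s\omega)\le K\}
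\]
is unbounded above and below. By the ergodic theorem, $\Pp(\Omega')=1$. Fix
$\omega\in\Omega'$, and take $s_j\to-\infty$ and $t_j\to\infty$ in $G$.

\medskip\noindent{\it Existence and localization.}
By~\eqref{eq:tail}, the bridges $\nu_{s_j,t_j}$ are tight in $(\Z^d)^\Z$.
Passing to a subsequence, we may assume that they converge weakly to a
measure $\nu$. Cylinder events, that is, events determined by finitely many
coordinates, are open and closed, so their probabilities converge. Therefore
$\nu$ is concentrated on paths, satisfies~\eqref{eq:DLR}, and has
$\nu\{|\alpha_s|\ge r\}\le Ke^{-2\lambda r}$ for $s\in G$. Thus $\nu$ is a
weakly localized Gibbs measure. By Lemma~\ref{lm:recurrent} it is recurrent.
So it satisfies~\eqref{eq:tail}, and hence~\eqref{eq:loc}, for every exponent
in $(0,\lambda_0)$.

\medskip\noindent{\it Uniqueness.}
By Lemma~\ref{lm:recurrent}, it suffices to show that every recurrent Gibbs
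measure $\mu$ equals $\nu$. If $A$ is a cylinder event and $j$ is large, then
\eqref{eq:DLR} and \eqref{eq:pin} give
\[
\mu(A)\ge\mu\{\alpha_{s_j}=\alpha_{t_j}=0\}\,\nu_{s_j,t_j}(A)
\ge K^{-2}\nu_{s_j,t_j}(A).
\]
Letting $j\to\infty$ and applying the monotone class theorem, we find that
\begin{equation}\label{eq:dom}
\mu\ge K^{-2}\nu\quad\text{for every recurrent Gibbs measure }\mu.
\end{equation}
Given such a $\mu$, let $p\in[0,1]$ be the largest number with $\mu\ge p\nu$.
If $p<1$, then $(\mu-p\nu)/(1-p)$ is a probability measure. It is Gibbs
because \eqref{eq:DLR} is linear, and it is recurrent because it is
absolutely continuous with respect to $\mu$. Applying~\eqref{eq:dom} to it
gives $\mu\ge(p+(1-p)K^{-2})\nu$, contrary to the choice of $p$. So $p=1$ and
$\mu=\nu$.\epf

\section{Proofs of auxiliary lemmas}\label{sec:aux}

Both lemmas come from replacing a piece of path that avoids the origin by a
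piece of $\gamma^*$. Let $N_{a,b}$ be the event that $\alpha_k\ne0$ for all
$k\in(a,b)$.

Take $a<b$ and sites $x,y$ with $\ell=|x|_1+|y|_1\le b-a$. Choose
$\beta\in\Gamma_{a,b}(x,y)$ that is at the origin at times $a+|x|_1$ and
$b-|y|_1$ and equals $\gamma^*$ strictly between them. It differs from
$\gamma^*$ at no more than $\ell$ times in $(a,b)$, so by~\eqref{eq:one},
\[
\Phi_{a,b}(\beta)\ge\sum_{a<k<b}\xi_k-2M_0\ell+\omega_bV(y).
\]
On the other hand, $\Gamma_{a,b}(x,y)$ has at most $q^{b-a-1}$ elements, and
those that avoid the origin on $(a,b)$ have
$\Phi_{a,b}\le M_1(b-a-1)+\omega_bV(y)$. Their total weight is therefore at
most $e^{2M_0\ell}W_{a,b}\,e^{\Phi_{a,b}(\beta)}$.

Let $\mu$ be a Gibbs measure, and let $F$ be a cylinder event that involves
no time in $(a,b)$. We apply~\eqref{eq:DLR} on an interval containing $[a,b]$
and all times involved in $F$. It shows that replacing a piece
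$\gamma\in\Gamma_{a,b}(x,y)$ of a path by $\beta$ multiplies the probability
of that path by $e^{\Phi_{a,b}(\beta)-\Phi_{a,b}(\gamma)}$. Hence
\begin{equation}\label{eq:replace}
\mu\bigl(F\cap N_{a,b}\cap\{\alpha_a=x,\ \alpha_b=y\}\bigr)
\le e^{2M_0\ell}\,W_{a,b}\;\mu\bigl(F\cap\{\alpha_{[a,b]}=\beta\}\bigr).
\end{equation}
The same holds for $\mu=\nu_{m,n}$ if $[a,b]\subset[m,n]$ and $F$ is the
whole space.

\medskip
\bpf[Proof of Lemma~\ref{lm:recurrent}]
Fix $a$, $x$ and $\eps>0$. For large $b$, summing~\eqref{eq:replace} over the
finitely many $y$ with $|y|\le r_\eps$ gives
\[
\mu\{\alpha_a=x,\ \alpha_k\ne0\text{ for all }k>a\}
\le\mu\{|\alpha_b|>r_\eps\}+CW_{a,b},
\]
where $C$ does not depend on $b$. By~\eqref{eq:weak}, the lower limit of the
right side as $b\to\infty$ is less than $\eps$. So the left side is zero for
all $a$ and $x$, and almost every path visits the origin at arbitrarily large
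times. For negative times, fix $b$ and $y$ instead and let $a\to-\infty$.\epf

\bpf[Proof of Lemma~\ref{lm:bounds}]
Let $E_{a,b}=N_{a,b}\cap\{\alpha_a=\alpha_b=0\}$. Up to a null set,
$\{\alpha_s\ne0\}$ is the disjoint union of the events $E_{a,b}$ with
$a<s<b$. For a bridge $\nu_{m,n}$, only those with $[a,b]\subset[m,n]$ can
occur. Note also that
\[
c_\lambda(\theta^s\omega)=1+\sum_{a<s<b}e^{\lambda(b-a)}W_{a,b}(\omega).
\]

1. The case $r=0$ is clear. If $|\alpha_s|\ge r\ge1$ on $E_{a,b}$, then
$b-a\ge2r$. By~\eqref{eq:replace} with $x=y=0$, we have
$\mu(E_{a,b})\le W_{a,b}$. So
\[
\mu\{|\alpha_s|\ge r\}\le\sum_{a<s<b,\ b-a\ge2r}W_{a,b}
<c_\lambda(\theta^s\omega)e^{-2\lambda r}.
\]

2. Let $F=\{\alpha_s=0\}$. We claim that for $a<t<b$,
\[
\mu(F\cap E_{a,b})\le W_{a,b}\,\mu(F\cap\{\alpha_t=0\}).
\]
If $s\in(a,b)$, the left side is zero. Otherwise the claim follows
from~\eqref{eq:replace} with $x=y=0$, since $\omega_t=1$ implies
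$\beta_t=\gamma^*_t=0$. Summing over $a$ and $b$ and adding
$\mu(F\cap\{\alpha_t=0\})$ to both sides, we get
\[
\mu\{\alpha_s=0\}\le c_\lambda(\theta^t\omega)\,\mu\{\alpha_s=\alpha_t=0\}.
\]
The same argument at time $s$, with $F$ the whole space, gives
$1\le c_\lambda(\theta^s\omega)\mu\{\alpha_s=0\}$. Together these
yield~\eqref{eq:pin}.\epf

\end{document}
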